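\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmbdy}{Theorem \ref{thm:bdiff}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Mark}{Mark}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\BDiff}{B\!\Diff}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\cH}{\mathcal H}
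\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hq}{/\!\!/}

\title{The dimension of the prime decomposition fibre for moduli spaces of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact oriented $3$-manifold with irreducible prime factors $P_1,\dots,P_n$ and $g$ factors $S^1\times S^2$, where $n>0$ and $g+n\ge2$. Boyd, Bregman and Steinebrunner proved that the fibre of the splitting map $\BDiff^+(M)\to\BDiff^+(P_1\sqcup\dots\sqcup P_n)$ is equivalent to a finite complex of dimension at most $17(g-1)+13n$. We determine the least possible dimension for every such $M$. It is $8g+9(n-1)$ if $M$ is closed. In general it depends only on $g$, on $n$, and on how many of the $P_i$ are closed or are handlebodies. As an application we express the cohomological dimension of $\BDiff_\partial$ of any compact oriented $3$-manifold with boundary in terms of its prime factors.
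\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M=P_1\sharp\cdots\sharp P_n\sharp(S^1\times S^2)^{\sharp g}$ be the prime decomposition of a compact, connected, oriented $3$-manifold whose boundary contains no spheres. Thus each $P_i$ is irreducible and is neither $S^3$ nor $D^3$. Write $P_M=P_1\sqcup\dots\sqcup P_n$. By the \emph{dimension} of a homotopy type we mean the least dimension of a CW complex representing it. In this sense $P_i$ has dimension $d_i=3$ if it is closed, $d_i=1$ if it is a handlebody, and $d_i=2$ otherwise. Let $n_d$ be the number of factors with $d_i=d$.

The study of diffeomorphisms of $M$ through its prime factors goes back to C\'esar de S\'a--Rourke \cite{CR}, Hendriks--Laudenbach \cite{HL} and Hendriks--McCullough \cite{HM}. Following a proposal of Hatcher, Boyd, Bregman and Steinebrunner \cite[Theorem 5.2]{BBS26} constructed the prime decomposition fibre sequence
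\[
 \cH_g(P_1,\dots,P_n)\longrightarrow\BDiff^+(M)\longrightarrow\BDiff^+(P_M).
\]
They write the fibre as a homotopy colimit, indexed by graphs, of quotients of framed configuration spaces. For $n>0$ and $g+n\ge2$ they deduce that it is homotopy finite, of dimension at most $17(g-1)+13n$ \cite[Corollary 5.6]{BBS26}. In this paper we compute the dimension exactly.

\subsection*{The dimension of the fibre}
The proof needs marked points, so we include them in the statement. For a set $A$ of $k$ points in the interior of $M$, let $\cH(M,A)$ be the bundle over $\cH_g(P_1,\dots,P_n)$ whose fibre is the space of positively framed configurations of $A$ in $M$. For $n=0$ the base is understood to be $\BDiff^+(M)$. Put
\[
 \lambda(M,k)=8(g-1)+9n_3+7n_2+6n_1+5k+\varepsilon,\qquad
 \varepsilon=\begin{cases}-1&\text{if $\partial M=\emptyset$ and $k=0$,}\\ +1&\text{if $g=n_3=0$,}\\ 0&\text{otherwise.}\end{cases}
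\]

\begin{thmmain}
Suppose that $n+k\ge1$ and $g+n+k\ge2$. Then $\cH(M,A)$ is equivalent to a finite complex of dimension $\lambda(M,k)$, and to no complex of smaller dimension. Over every field it has non-zero homology in degree $\lambda(M,k)$ for suitable local coefficients.
\end{thmmain}

For closed $M$ the fibre $\cH_g(P_1,\dots,P_n)$ therefore has dimension exactly $8g+9(n-1)$. The excluded spaces are either contractible or, when $n=k=0$, infinite-dimensional. (In the latter case $M$ has a circle action with a fixed point, so the vertical Pontryagin class of the universal bundle is not nilpotent.)

\begin{ex}
By \cite[Examples 5.9 and 5.10]{BBS26}, $\cH_0(P_1,P_2)\simeq P_1\times P_2\times\SO(3)$, and $\cH_1(P_1)$ is double covered by $\Conf_2(P_1)\times\SO(3)$. Their dimensions are $d_1+d_2+3$ and $d_1+5$, as the formula predicts.
\end{ex}

\subsection*{Moduli spaces with fixed boundary}
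Kontsevich conjectured that $\BDiff_\partial$ of a compact $3$-manifold with non-empty boundary is homotopy finite. For orientable manifolds this was proved by Hatcher--McCullough \cite{HatM} in the irreducible case and, after work of Nariman \cite{Nar}, by Boyd--Bregman--Steinebrunner \cite{BBS24} in general. The authors of \cite{BBS24} note that their proof bounds the cohomological dimension, but they do not give a closed formula. We obtain the exact value. Let $M^\circ$ be the complement of $k$ open discs in $M$. The identity component of $\Diff_\partial^+(P_M)$ has the homotopy type of a compact Lie group, whose dimension we call $\kappa$.

\begin{thmbdy}
If $\partial M^\circ\neq\emptyset$ and $g+n+k\ge2$, then $\BDiff_\partial(M^\circ)$ has cohomological dimension
\[\lambda(M,k)+\vcd\pi_0\Diff_\partial^+(P_M)-\kappa.\]
\end{thmbdy}

For $M=(S^1\times S^2)^{\sharp g}$ and $g,k\ge1$ this number is $8(g-1)+5k$.

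\subsection*{Duality and directed graphs}
The central case is that of closed $M$ with one marked point. We show that homology in high degrees is then dual to the low-degree cohomology of a graph complex. This is a topological form of the Koszul duality for graph complexes studied by Lazarev--Voronov \cite{LV}. It parallels the description of the dualising module of the handlebody group by Petersen--Wade \cite{PW}. In their setting the dimension is known beforehand, from work of Harer \cite{Har} and Hirose. Here we have to find it.

For the upper bound we subdivide the space of metric graphs using the distance to the base point, as in the Cerf theory of Hatcher--Vogtmann \cite{HV}. This produces directed acyclic graphs, in the spirit of Willwacher's oriented graph complex \cite{Wil}. To these we apply the path filtration introduced by Kontsevich and developed by Markl--Voronov \cite{MV}. The problem is thereby reduced to a connectivity estimate for two-coloured configurations in a $3$-manifold.

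For the lower bound we build a cocycle from chains of free factor systems. These were studied by Handel--Mosher \cite{HaMo}, and were related to free splittings up to homotopy by Br\"uck--Gupta \cite{BG}. We evaluate the cocycle on cycles made of embedded spheres.

\subsection*{Outline}
Section~\ref{sec:background} contains preliminaries, including the estimate for two-coloured configurations. In Section~\ref{sec:marked} we give a model for the fibre that involves no graphs, and describe how it behaves under cutting. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds in the central case. Section~\ref{sec:general} adds marked points and factors with boundary, and Section~\ref{sec:applications} contains the applications.

\section{Background on dimension, separating systems, and configuration spaces}\label{sec:background}

This section fixes notation and proves the preliminary results we need. Equivalences are weak homotopy equivalences. We use without further comment the geometrisation theorem and the equivalences $\Diff^+(S^2)\simeq\SO(3)$ and $\Diff^+(S^3)\simeq\SO(4)$ of Smale and Hatcher \cite{Hat83}. The latter implies that the space of spheres parallel to a given sphere, on a given side, is contractible.

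\subsection{Dimension and connectivity}
For a pair $(X,Y)$ let $\hd(X,Y)$ be the supremum of the degrees $j$ such that $H_j(X,Y;L)\ne0$ for some local system $L$ on $X$. For a field $\Bbbk$, define $\hd_\Bbbk$ using only systems of $\Bbbk$-vector spaces. The pair is \emph{$q$-connective} if $H_j(X,Y;L)=0$ for all $j<q$ and all $L$. A chain complex is $q$-connective if its homology vanishes below degree $q$.

\begin{lem}\label{lem:hd}\leavevmode
\begin{enumerate}
\item If $X$ is connected and homotopy finite, then $\hd X$ is its cohomological dimension. If also $\hd X\ge3$, then $X$ is equivalent to a finite complex of dimension $\hd X$.
\item If $\hd X\le d<\infty$, then $H_d(X;-)$ is left exact, and in degree $d$ the transfer to a finite cover is injective. In particular every finite cover of $X$ has the same $\hd$ as $X$.
\item Let $Y\to E\to B$ be a fibre sequence with $\hd Y=y$ and $\hd B=b$ finite. Then $\hd E\le b+y$ and $H_{b+y}(E;L)=H_b(B;H_y(Y;L))$. If $Y$ is equivalent to a closed, connected, orientable manifold, then $\hd E=b+y$.
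\end{enumerate}
Parts (2) and (3) also hold for $\hd_\Bbbk$.
\end{lem}

\begin{proof}
In (1), let $C_*$ be the cellular chains on the universal cover of a finite model, and put $d=\hd X$. The cokernel of $C_{d+1}\to C_d$ is flat and finitely presented, hence projective. This gives the first claim, and the second is Wall's theorem \cite{Wall}. Part (2) follows from the long exact coefficient sequence and the inclusion $L\to p_*p^*L$ for a finite cover $p$. Part (3) follows from the Serre spectral sequence.
\end{proof}

\subsection{Separating systems with marked points}
Let $A\subset\mathring M$ be finite. A finite union $\Sigma$ of disjoint spheres in $\mathring M\setminus A$ has a dual graph. It has a vertex for each piece of $M$ cut along $\Sigma$, an edge for each sphere, and a \emph{leg} for each point of $A$. For a vertex $v$ let $H_v$ be the set of half-edges and legs at $v$, let $|v|$ be its cardinality, and let $M_v$ be the piece with its boundary spheres capped off. We call $v$ \emph{spherical} if $M_v\cong S^3$, or equivalently if the piece is simply connected.

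We call $\Sigma$ a \emph{sphere system} if $|v|\ge3$ for all spherical $v$. It is a \emph{separating system} if moreover every $M_v$ is irreducible, and the non-spherical vertices are then called \emph{prime}. Separating systems form a topological poset $\Sep(M,A)$. Let $\Sep^\Gamma(M,A)$ be the space of separating systems whose dual graph, labelled by the types of the $M_v$, is identified with $\Gamma$. As in the proof of \cite[Proposition 3.23]{BBS26}, the realisation $|\Sep(M,A)|$ is the homotopy colimit of these spaces over the category of dual graphs and collapses.

\begin{prop}\label{prop:sep}
If $\Sep(M,A)$ is non-empty, then $|\Sep(M,A)|$ is contractible.
\end{prop}

\begin{proof}
For $A=\emptyset$ this is \cite[Theorem 3.20]{BBS24}. For $M=S^3$ the empty system is a least element. For $M=S^1\times S^2$ and $|A|=1$ we have the space of non-separating spheres that miss $A$. By \cite{Hat81} the space of all non-separating spheres is equivalent to the circle of slices $\{\theta\}\times S^2$. Letting the point vary, we see that those missing it form a space equivalent to an interval of slices.

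In the remaining cases $A=A'\sqcup\{p\}$, where $|\Sep(M,A')|$ is contractible by induction. Let $\Gamma$ be a dual graph with legs $A'$. Its vertices, edges and legs are the objects of a category, with a morphism $x\to v$ for each end of an edge or leg $x$ at a vertex $v$. Attaching a new leg at $x$ identifies the Grothendieck construction on the pairs $(\Gamma,x)$ with the category of dual graphs with legs $A$. Let $U(\Gamma,x)$ be the space of pairs consisting of a point $p\in\mathring M\setminus A'$ and a separating system of type $(\Gamma,x)$ for $A'\sqcup\{p\}$.

Let $T(\Gamma)\simeq\Sep^\Gamma(M,A')$ be the space of systems of type $\Gamma$ equipped with disjoint bicollars $S\times[-1,1]$ of the spheres and balls around the points of $A'$. Given such data, let $O_x$ be the open collar if $x$ is an edge, and the punctured open ball if $x$ is a leg. If $x$ is a vertex, let $O_x$ be the corresponding piece of $\mathring M\setminus A'$, extended abstractly across each boundary sphere up to the far end of its collar. Then $\hocolim_xO_x\simeq\mathring M\setminus A'$. Let $T(\Gamma,x)\to T(\Gamma)$ be the bundle with fibre $O_x$.

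Define $T(\Gamma,x)\to U(\Gamma,x)$ as follows. Suppose that $p\in O_x$ lies at height $t$ in the collar of $S$. If $x$ is an edge, replace $S$ by the two spheres at heights $(t\pm1)/2$. If $x$ is a vertex, replace $S$ by the one of these that lies on the far side of $p$. Finally, if $x$ is a leg, add the boundary of its ball. All other spheres are left unchanged. This map is natural in $(\Gamma,x)$. It is continuous because the far sphere tends to $S$ as $p$ leaves the collar. It is an equivalence: forgetting $p$ and the additional sphere makes $U(\Gamma,x)$ a bundle over $\Sep^\Gamma(M,A')$, and the fibre is equivalent to $O_x$ because the additional sphere is a contractible choice.

We conclude that $\hocolim U\simeq|\Sep(M,A')|\times(\mathring M\setminus A')$ over $\mathring M\setminus A'$. The fibre of the left side is $|\Sep(M,A)|$.
\end{proof}

\begin{rem}\label{rem:forget}
The maps in this proof are equivariant for diffeomorphisms fixing $A'$, and they cover the functor $(\Gamma,x)\mapsto\Gamma$ that forgets a leg.
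\end{rem}

\subsection{Configuration spaces}
A \emph{nest} on a finite set $I$ is a set $\cT$ of subsets of cardinality at least $2$, any two of which are disjoint or nested. Let $Y$ be a connected $3$-manifold without boundary. The Fulton--MacPherson space $\Conf_I[Y]$ is a manifold with corners whose interior is $\Conf_I(Y)$ \cite{Sin}. It has a closed face $\partial_S$ of codimension one for each $S\subseteq I$ with $|S|\ge2$. The non-empty intersections $\partial_\cT=\bigcap_{S\in\cT}\partial_S$ correspond to nests. The projection to $Y^I$ is proper, is an isomorphism on $\pi_1$, and is a homeomorphism away from the fat diagonal.

For $Y=\R^3$, dividing by translations and scalings gives a compact manifold $\FM_I$ of dimension $3|I|-4$. Its faces correspond to nests of proper subsets. It is simply connected with $\hd\FM_I=2|I|-2$. By Lefschetz duality,
\begin{equation}\label{eq:FM}
 (\FM_I,\partial\FM_I)\text{ is $(|I|-2)$-connective.}
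\end{equation}

Let $\Ball_\cT(Y)$ be the space of configurations $x\colon I\to Y$ together with smooth balls $B_S$, for $S\in\cT$, such that $x^{-1}(B_S)=S$. We require the balls to be disjoint or nested as the sets are, and their boundaries to miss $x$ and each other.

\begin{lem}\label{lem:balls}
The diagrams $\cT\mapsto\Ball_\cT(Y)$ and $\cT\mapsto\partial_\cT\Conf_I[Y]$ are equivalent. The same holds for $\Ball_\cT(\R^3)$ and $\partial_\cT\FM_I$, on nests of proper subsets.
\end{lem}

\begin{proof}
This is the usual comparison of little discs with Fulton--MacPherson spaces. Choose a metric, an order on $I$, and compatible collars $N_S$ of the faces. Take the collars so thin that on $N_S$ the diameter $\delta_S$ of $x(S)$ is less than one hundredth of both the convexity radius and the distance to the other points. The round balls of radius $2\delta_S$ about the first point of $S$ define a map of diagrams
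\[\Conf_I(Y)\cap\bigcap_{S\in\cT}N_S\longrightarrow\Ball_\cT(Y).\]
Its source is equivalent to $\partial_\cT$, through the inclusions of both into $\bigcap N_S$. A space of disjoint unparametrised balls is equivalent to the corresponding configuration space. Apply this from the outermost balls inwards. It exhibits the target as a bundle over the configuration space of the outermost clusters and points, with fibre a product over $S\in\cT$ of configuration spaces in tangent spaces. The interior of $\partial_\cT$ has the same description, and the map respects it.
\end{proof}

For a decomposition $I=I_1\sqcup I_2$, call $S\subseteq I$ \emph{pure} if it is contained in $I_1$ or in $I_2$.

\begin{lem}\label{lem:pure}
Let $P$ be a closed, connected, oriented $3$-manifold and let $I_1\ne\emptyset$. The pair $(\Conf_I[P],\bigcup_{S\text{ pure}}\partial_S)$ is $(|I|-2)$-connective. If $I_2=\emptyset$, it is $(|I|-1)$-connective.
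\end{lem}

\begin{proof}
Deleting the faces that are not pure does not change the homotopy type of the pair. By excision we may then pass to the open subset of $P^I$ on which $x(I_1)\cap x(I_2)=\emptyset$, relative to its intersection with the fat diagonal. Suppose that $I_2\neq\emptyset$. Recording one point of each colour makes this pair a bundle over $\Conf_2(P)$. It suffices to treat the fibre over a point $(p_1,p_2)$.

We prove a more general claim. Let $J=J_0\sqcup J_1\sqcup J_2$ be a finite set. Let $G$ be a graph on $J$ with no edge inside $J_1$ or inside $J_2$, and let $G'$ be a graph on $J$ having only such edges. Define
\begin{align*}
 Z&=\{x\in P^J: x_j\ne p_a\text{ for }a\in\{1,2\},\ j\notin J_a;\ \ x_i\ne x_j\text{ for }ij\in G\},\\
 \Delta&=\{x\in Z: x_j\in\{p_1,p_2\}\text{ for some $j$, or }x_i=x_j\text{ for some }ij\in G'\}.
\end{align*}
The claim is that $(Z,\Delta)$ is $q$-connective, where $q=|J_1|+|J_2|$. Our fibre is the case where $J_0=\emptyset$, both graphs are as large as possible, and $q=|I|-2$. Note that every local system on $Z$ extends to $P^J$.

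We induct on the total number of edges. If there are none, the pair is a product of $q$ connected based spaces with one more space, and the claim holds.

Suppose that $G'$ has an edge $ij$, and let $\Delta'$ be defined without it. Then $H_*(\Delta,\Delta')$ is the homology of the pair obtained by identifying $i$ and $j$, which is $(q-1)$-connective. The exact sequence of the triple $(Z,\Delta,\Delta')$ gives the claim.

Suppose that $G'$ has no edges and $G$ has an edge $ij$, and let $(Z',\Delta')$ be defined without it. The locus $x_i=x_j$ is a closed submanifold of codimension $3$ in $Z'$, on which $x_i\notin\{p_1,p_2\}$. Near it, $\Delta'$ is therefore defined by the other coordinates alone. With its intersection with $\Delta'$, this locus forms the pair $(Z'',\Delta'')$ obtained by merging $i$ and $j$ into an element of $J_0$. That pair is $(q-2)$-connective. The Gysin sequence
\[H_{l-2}(Z'',\Delta'')\longrightarrow H_l(Z,\Delta)\longrightarrow H_l(Z',\Delta')\]
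now gives the claim.

If $I_2=\emptyset$ we record only $p_1$, and the same argument applies with $q=|I|-1$.
\end{proof}

\section{The fibre as a moduli space of marked manifolds}\label{sec:marked}

The prime markings of \cite[\S4]{BBS26} depend on a separating system. In this section we remove that dependence. This lets us cut along arbitrary sphere systems.

\subsection{Markings}
Suppose that $n>0$ and choose $\Sigma\in\Sep(M,\emptyset)$. Each prime piece lifts to the cover of $M$ determined by its fundamental group. Delete from this cover the boundary components that do not lie in the lift, and let $Q(M)$ be the disjoint union of the results. Apart from the deleted boundary, this is the space $Q_\Sigma$ of \cite[\S4.2]{BBS26}.

Adding spheres to $\Sigma$ does not change $Q(M)$ up to isomorphism over $M$. Since $|\Sep(M,\emptyset)|$ is connected, $Q(M)$ is independent of $\Sigma$. The isomorphism is unique, because the non-trivial vertex groups of a free splitting are self-normalising and pairwise non-conjugate. Hence $\Diff^+(M)$ acts on $Q(M)$.

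A \emph{core} is a compact submanifold of $Q(M)$ obtained from the lifted prime pieces by attaching punctured balls along boundary spheres. A \emph{marking} is an orientation-preserving embedding $Q(M)\to P_M$ whose restriction to a core extends to a diffeomorphism on the capped-off core. By Alexander's theorem this condition is independent of the core. Let $\Mark(M)$ be the space of markings, with the weak topology. For $n=0$ let it be a point.

\begin{prop}\label{prop:mark}
There is an equivalence $\cH_g(P_1,\dots,P_n)\simeq\Mark(M)\hq\Diff^+(M)$ over $\BDiff^+(M)$.
\end{prop}

\begin{proof}
The lifts of $\Sigma$ cut each component of $Q(M)$ into a tree of pieces. All of them except the lifted prime piece are simply connected. Each of these is therefore $S^3$ or $\R^3$ with a locally finite family of disjoint open balls removed, and is exhausted by compact punctured balls. It follows that $Q(M)$ is exhausted by cores $Q_1\subset Q_2\subset\cdots$. So $\Mark(M)$ is the limit of a tower of fibrations between spaces of embeddings of the $Q_j$. By \cite[Lemma 2.17]{BBS26}, the orbit map from $\Diff^+(P_M)$ to each of these spaces is an equivalence. Thus restriction from $\Mark(M)$ to any core is an equivalence.

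The maximal prime piece of a separating system is a core \cite[Proposition 4.3]{BBS26}. Restriction to it gives an equivalence
\[\Sep^\Gamma(M,\emptyset)\times\Mark(M)\longrightarrow\Sep^\Gamma(M;P_M)\]
to the space of systems with a prime marking \cite[Definition 4.9]{BBS26}. It is equivariant and natural in $\Gamma$. Take homotopy colimits and homotopy orbits. The right side gives the fibre by \cite[Theorem 4.16]{BBS26}, and the left side gives $\Mark(M)\hq\Diff^+(M)$.
\end{proof}

Thus $\cH(M,A)\simeq\Mark(M)\hq\Diff^+(M;A)$, where the group fixes each point of $A$ together with a frame. Writing $\Fr$ for positive frames, we have fibre sequences
\begin{equation}\label{eq:point}
 \Fr(\mathring M\setminus A)\longrightarrow\cH(M,A\sqcup\{p\})\longrightarrow\cH(M,A).
\end{equation}
From now on we assume $n+k\ge1$. Then $\cH(M,A)$ is connected and homotopy finite. For $n>0$ this follows from \cite[Corollaries 5.4 and 5.6]{BBS26} and \eqref{eq:point}, and for $n=0$ from \cite{BBS24}.

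\subsection{Cutting along spheres}
In each fibre of the tautological $M$-bundle over $\cH(M,A)$, the marking numbers the irreducible factors. The \emph{type} of a sphere system is its dual graph $\Gamma$, together with the diffeomorphism types of the $M_v$ and the distribution of the numbered factors among them. Let $F(\Gamma)\to\cH(M,A)$ be the bundle of sphere systems whose type is identified with $\Gamma$. Write $E_\Gamma$ for the set of edges.

The types of separating systems form a category $\Gr_{g,n}(A)$. Its objects are connected graphs of rank $g$ with legs $A$ and $n$ numbered prime vertices, all other vertices being at least trivalent. Its morphisms collapse trees that contain at most one prime vertex. By Proposition~\ref{prop:sep},
\[\cH(M,A)\simeq\hocolim_{\Gamma\in\Gr_{g,n}(A)}F(\Gamma).\]

\begin{lem}\label{lem:cut}
For any type $\Gamma$ of sphere system, cutting and capping gives an equivalence
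\[F(\Gamma)\simeq\Big(\prod_v\cH(M_v,H_v)\Big)\hq\SO(3)^{E_\Gamma},\]
where each copy of $\SO(3)$ rotates the frames at both ends of an edge. The equivalence respects the bundles of pieces.
\end{lem}

\begin{proof}
Fix a system of type $\Gamma$, and consider the subgroup of $\Diff^+(M;A)$ preserving each sphere and its sides. Then $F(\Gamma)$ is the homotopy quotient by this subgroup of the space of markings compatible with $\Gamma$. Replace the subgroup by the equivalent one that acts on a collar of each sphere by a rotation. This is an extension of $\SO(3)^{E_\Gamma}$ by a group equivalent to $\prod_v\Diff^+(M_v;H_v)$, and it acts on each $M_v$. Compatible markings of $M$, and tuples of markings of the $M_v$, both restrict to the parts of the $Q(M_v)$ that lie over the uncapped pieces. These restriction maps are equivariant. They are equivalences by the argument of Proposition~\ref{prop:mark}.
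\end{proof}

The \emph{level cover} of $\cH(M,A)$ is the connected finite cover defined by the kernel of the monodromy on $H_1(M;\Z/3)$.

\begin{lem}\label{lem:level}
A loop of sphere systems over the level cover induces the identity on the dual graph.
\end{lem}

\begin{proof}
The induced automorphism fixes the legs. It fixes each non-spherical vertex, since the piece contains a numbered factor or contributes a non-zero summand to $H_1(M;\Z/3)$. It therefore fixes every leaf, and at least one vertex. It has finite order and acts trivially on $H_1(\Gamma;\Z/3)$, so it acts trivially on $H_1(\Gamma;\Z)$. Such an automorphism is the identity on the core subgraph, unless that subgraph is a circle which it rotates. A fixed vertex excludes rotations. The remaining trees are fixed because their leaves are.
\end{proof}

\section{Duality and the upper bound}\label{sec:upper}

In this section and the next, $M\not\cong S^3$ is closed and $A=\{*\}$. Put
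\[r=g+n,\qquad \nu=10r-4,\qquad m=2g+n-1,\]
so that $\nu-m=8g+9n-3=\lambda(M,1)$. We identify homology in degree $\nu-j$ with the cohomology of a graph complex in degree $j$, and then show that the latter vanishes for $j<m$.

\subsection{The local model}
Fix $\Gamma\in\Gr_{g,n}(*)$ with $e$ edges, and a maximal tree in it. At a spherical vertex $v$, the \emph{root} is the element of $H_v$ that leads along the tree to the leg. Let $I_v$ be $H_v$ without its root. An \emph{expansion} $\Gamma_\cT\to\Gamma$ is given by a nest on $H_v$ for each prime $v$ and a nest of proper subsets of $I_v$ for each spherical $v$. Put
\[W_\Gamma=\SO(3)^r\times\prod_vW_v,\qquad W_v=\begin{cases}\Conf_{H_v}[M_v]&v\text{ prime},\\ \FM_{I_v}&v\text{ spherical}.\end{cases}\]
There are $e+1-r$ spherical vertices, and $\sum_v|v|=2e+1$. So $W_\Gamma$ is a compact, connected, orientable manifold of dimension $3r+3(2e+1)-7(e+1-r)=\nu-e$.

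\begin{lem}\label{lem:local}
On the poset of expansions of $\Gamma$, the diagrams $F(\Gamma_\cT)$ and $\partial_\cT W_\Gamma$ are equivalent.
\end{lem}

\begin{proof}
In Lemma~\ref{lem:cut} the factor at a prime vertex is a framed configuration space of $M_v$. The factor at a spherical vertex is a framed configuration space of $S^3$ modulo $\SO(4)$. Use orthonormal frames, and parallelise each $P_i$ and $\R^3=S^3\setminus\infty$. Work outwards from the leg along the tree. Use each $\SO(4)$ to move the root to $\infty$ with a standard frame. Use the $\SO(3)$ of each tree edge to standardise the frame at its end nearer the leg. Then standardise one frame on each remaining edge. Every orbit has exactly one representative of this form, and $(2e+1)-e-(e+1-r)=r$ frames remain free. Hence
\[F(\Gamma)\simeq\SO(3)^r\times\prod_{v\text{ prime}}\Conf_{H_v}(M_v)\times\prod_{v\text{ spherical}}\Conf_{I_v}(\R^3).\]
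The pieces correspond to the complements of the configurations. Now $F(\Gamma_\cT)\to F(\Gamma)$ is the bundle of systems of type $\cT$ inside these pieces. The diagram is therefore $\SO(3)^r$ times a product of diagrams $\Ball_\cT$, and Lemma~\ref{lem:balls} applies.
\end{proof}

\subsection{The graph complex}
Let $X$ be the level cover of $\cH(M,*)$. Consider pairs $\gamma$ consisting of a graph $\Gamma$ and a component $F(\gamma)$ of the pullback of $F(\Gamma)$ to $X$. Let $\mathcal G$ be a skeleton of the category of such pairs. It is finite, it has no non-trivial automorphisms by Lemma~\ref{lem:level}, and $X\simeq\hocolim_{\mathcal G}F$. Write $e(\gamma)=|E_\Gamma|$. For a local system $L$ on $X$ define
\[\cC^*(L)=\prod_{\gamma\in\mathcal G}C^{*-e(\gamma)}(F(\gamma);L)\otimes\det\Z^{E_\Gamma}.\]
The differential combines the singular coboundary with the alternating sum of the pullbacks along collapses of single edges.

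\begin{prop}\label{prop:duality}
There is an infinite cyclic local system $o$ on the classifying space of $\Gr_{g,n}(*)$ such that $H^j(\cC^*(L))\cong H_{\nu-j}(X;L\otimes o)$ for all $L$ and $j$.
\end{prop}

\begin{proof}
Let $\bar F(\Gamma)$ be the homotopy colimit of $F$ over the expansions of $\Gamma$, and let $\partial\bar F(\Gamma)$ be the part over the non-trivial expansions. By Lemma~\ref{lem:local} this pair is equivalent to $(W_\Gamma,\partial W_\Gamma)$, with the subspaces $\bar F(\Gamma_\cT)$ corresponding to the faces. Put
\[o(\Gamma)=H_{\nu-e}(\bar F(\Gamma),\partial\bar F(\Gamma))\otimes\det\Z^{E_\Gamma}.\]
For a collapse $\Gamma'\to\Gamma$ of one edge, the boundary homomorphism and excision give an isomorphism $o(\Gamma)\cong o(\Gamma')$. Exchanging the order of two collapses changes the sign in both tensor factors. So $o$ is a local system.

Define $\bar F(\gamma)$ in the same way. It corresponds to a finite cover of $W_\Gamma$, and it has a canonical fundamental class with coefficients in $o\otimes\det\Z^{E_\Gamma}$. We choose chains $z_\gamma$ representing these classes such that
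\[\partial z_\gamma=\sum_{f\colon\gamma'\to\gamma}\pm f_*z_{\gamma'}.\]
Here $f$ runs over collapses of one edge and the signs are incidence signs. This is possible by downward induction on $e(\gamma)$. The right side is a cycle, since each face of codimension two occurs twice with opposite signs. It restricts to the boundary orientation on each face of codimension one, so it represents the fundamental class of $\partial\bar F(\gamma)$. Any relative fundamental chain can therefore be corrected by a chain in $\partial\bar F(\gamma)$ to give $z_\gamma$.

By the Leibniz rule, $(\phi_\gamma)\mapsto\sum_\gamma\pm z_\gamma\cap\phi_\gamma$ is a chain map from $\cC^*(L)$ to $C_{\nu-*}(\hocolim_{\mathcal G}F;L\otimes o)$. The homotopy colimit is built by attaching each $\bar F(\gamma)$ along $\partial\bar F(\gamma)$, in order of decreasing $e(\gamma)$. The chain map respects the two finite filtrations by $e(\gamma)$. On the associated graded it is Lefschetz duality.
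\end{proof}

\subsection{Directed graphs}

\begin{prop}\label{prop:vanishing}
For every $L$ and every $j<m$ we have $H^j(\cC^*(L))=0$.
\end{prop}

\begin{proof}
\emph{Step 1: subdivision.} Give the edges of $\Gamma$ positive lengths, and let $h$ be the distance from the vertex $v_0$ that carries the leg. Insert a bivalent vertex at each local maximum of $h$ in the interior of an edge, and count these new vertices as spherical. Direct all edges towards increasing $h$. The result is an acyclic directed graph $D$. Call the incoming and outgoing half-edges at a vertex its \emph{inputs} and \emph{outputs}, and count the leg as the input of $v_0$. Then every vertex has an input, and the inserted vertices are sinks.

Conversely, fix such a $D$. Any function $h$ on its vertices that vanishes at $v_0$ and increases along edges is the distance function for the lengths $h(v)-h(u)$ on the edges $u\to v$. So the metrics giving $D$ form an open convex cone of dimension $|V_D|-1$. These cones subdivide $\R_{>0}^{E_\Gamma}$, compatibly with collapses.

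The facets of the cone of $D$ are given by $h(u)=h(v)$, where $v$ covers $u$ in the partial order defined by $D$. We discard the facets on which a cycle shrinks or two prime vertices meet, as the corresponding collapses do not occur in $\cC^*(L)$. The others are given by contracting an edge $u\to v$ that is the only directed path from $u$ to $v$, where $u$ and $v$ are not both prime. Orienting the cones, we obtain a complex
\[\mathcal D^*(L)=\prod_{(\gamma,D)}C^{*-|V_D|+1}(F(\gamma);L)\]
and a subdivision map $\mathcal D^*(L)\to\cC^*(L)$. This map is a quasi-isomorphism. Indeed, after filtering by $e(\gamma)$, the part of either complex belonging to $\gamma$ computes $H^*(F(\gamma);L)\otimes H_c^*(\R_{>0}^{E_\Gamma})$.

\emph{Step 2: the path filtration.} Call an edge $u\to v$ \emph{thin} if $v$ is spherical and this is its only input, or $u$ is spherical and this is its only output. A thin edge can always be contracted.

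For the moment, add an auxiliary input leg and output leg at each prime vertex, and an auxiliary output leg at each spherical sink. Let $a(D)$ be the number of spherical sinks, and let $b(D)$ be the number of directed paths from an input leg to an output leg. Contracting an edge $u\to v$ cannot increase $a$. If it preserves $a$, then the auxiliary legs correspond and the old paths inject into the new ones. Additional paths then appear precisely when $v$ has another input and $u$ has another output, auxiliary legs included. So contraction weakly increases $(-a,b)$ in the lexicographic order, with equality exactly for thin edges. This defines a finite filtration of $\mathcal D^*(L)$, and only thin contractions appear in the associated graded complex. We now forget the auxiliary legs.

Suppose that $u\to v$ is the only input of a spherical vertex $v$. Then $v$ has at least two outputs, so contracting the edge replaces one output of $u$ by at least two. It follows that the thinness of the other edges is unchanged. The other kind of thin edge is symmetric. Contracting all thin edges of $D$ therefore gives a well-defined directed graph $R$ without thin edges. The associated graded complex splits as a product over the pairs $(\gamma,R)$.

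To recover $D$ from $R$, one chooses at each vertex $v$ a nest on $H_v$ whose members are pure for the decomposition into inputs and outputs. The following nests occur.
\begin{itemize}
\item At a prime vertex, all pure nests.
\item At a spherical sink, all nests of proper subsets.
\item At any other spherical vertex, the pure nests whose members have at most $|v|-2$ elements. Here the set of all inputs and the set of all outputs describe the same edge, so we omit the latter.
\end{itemize}
Each such nest $\cT$ determines a face of $W_v$. Let $\widetilde\partial_\cT$ be its preimage in the universal cover of $W_v$, and form the total complex
\[K_v=\bigoplus_\cT C_{*-|\cT|}(\widetilde\partial_\cT).\]
For an inserted vertex put $K_v=\Z$. By Lemma~\ref{lem:local}, the factor belonging to $(\gamma,R)$ is quasi-isomorphic to
\begin{equation}\label{eq:factor}
 \Hom_{\pi_1F(\gamma)}\Big(C_*((S^3)^r)\otimes\bigotimes_vK_v,\;L\Big),
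\end{equation}
shifted up by $|V_R|-1$. The first argument is a complex of free modules.

\emph{Step 3: the local complexes.} We claim that $K_v$ is $q_v$-connective, where
\[q_v=|v|-3+[v\text{ is prime}]+[v\text{ is a sink}]\]
and a bracket is $1$ if its condition holds and $0$ otherwise.

If $v$ is prime, then $K_v$ is the Mayer--Vietoris complex of the universal cover of the pair in Lemma~\ref{lem:pure}. That lemma gives the claim.

If $v$ is spherical with exactly one input or exactly one output, then every face of $W_v$ occurs exactly once. So $K_v\simeq C_*(W_v,\partial W_v)$, and \eqref{eq:FM} gives the claim.

Suppose that $v$ is spherical, and that its sets $I_1$ of inputs and $I_2$ of outputs each have at least two elements. Let $K'$ be the total complex of $\Ball_\cT(S^3)$ over all pure nests on $H_v$. It is $(|v|-2)$-connective by Lemmas~\ref{lem:balls} and~\ref{lem:pure}. The nests not containing $I_2$ give a subcomplex. Using the group structure of $S^3$ to move the root to $\infty$, we see that this subcomplex is equivalent to $C_*(S^3)\otimes K_v$. If $I_2\in\cT$, then $\Ball_{\cT\cup\{I_1\}}(S^3)\to\Ball_\cT(S^3)$ is an equivalence, because $\partial B_{I_1}$ is parallel to $\partial B_{I_2}$. So the quotient complex is acyclic, and the claim follows.

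Finally let $v$ be a spherical sink. The case $|v|=2$ is trivial. Otherwise a nest of proper subsets is the same as a tree $\tau$ with legs $H_v$ and vertices of valence at least $3$, together with a vertex, edge or leg of $\tau$ that carries the sink. The face depends only on $\tau$. Choose one leg, and consider the subcomplex in which the sink lies on none of the other legs. Filter it by the size of $\tau$. Each graded piece contains, as a tensor factor, the cellular chains of a compact tree relative to the tip of the chosen leg. So the subcomplex is acyclic. The quotient is a sum of $|v|-1$ complexes equivalent to $C_*(W_v,\partial W_v)$, shifted up by one. It is $(|v|-2)$-connective by \eqref{eq:FM}.

\emph{Step 4: counting.} The graph $R$ has rank $g$ and one leg, so $\sum_v(|v|-2)=2g-1$. Being acyclic, it has a sink. After the shift, \eqref{eq:factor} therefore has no cohomology below degree
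\[|V_R|-1+\sum_vq_v=2g-2+n+\#\{\text{sinks}\}\ge m.\qedhere\]
\end{proof}

\section{A class in the top degree}\label{sec:lower}

We keep the notation of Section~\ref{sec:upper} and fix a field $\Bbbk$. The aim of this section is to show that Proposition~\ref{prop:vanishing} is sharp.

\begin{prop}\label{prop:nonzero}
There is a local system $L$ of $\Bbbk$-vector spaces on $\cH(M,*)$, whose monodromy depends only on the outer action on $\pi_1M$, such that $H^m(\cC^*(L))\ne0$.
\end{prop}

\subsection{The cocycle}
For a subsystem $\Sigma$ of a separating system, let $\cV(\Sigma)$ be the set of conjugacy classes in $\pi_1M$ of the non-trivial fundamental groups of its pieces. Let $b_1(\Sigma)$ be the rank of its dual graph, and put
\[\rho(\Sigma)=2b_1(\Sigma)+|\cV(\Sigma)|-1.\]
This depends only on $\cV(\Sigma)$, since killing those groups leaves a free group of rank $b_1(\Sigma)$.

Deleting a sphere between two distinct pieces, one of them simply connected, does not change $\cV$. Deleting any other sphere lowers $\rho$. Hence $\rho\le m$, with equality exactly for separating systems. A single sphere has $\rho\ge1$, because with only one leg it cannot bound a ball.

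Let $J$ be the simplicial complex whose vertices are the $\cV(\Sigma)$ with $\Sigma\ne\emptyset$, and whose simplices are the sets on which $\rho$ is injective. Then $\dim J\le m-1$. Let $L$ be the space of augmented simplicial $(m-1)$-chains of $J$ over $\Bbbk$.

Regard a system as a simplex whose vertices are its spheres. Then $\cV$ maps its barycentric subdivision simplicially to $J$. For an oriented system $\Sigma$ with $m$ spheres, let $\mu(\Sigma)\in L$ be the image of the fundamental chain. Every $(m-1)$-simplex of $J$ has a vertex with $\rho=m$, so $\mu(\Sigma)=0$ unless $\Sigma$ is a separating system. Since $J$ has no $m$-simplices, $\mu$ vanishes on the boundary of any system with $m+1$ spheres. Moreover $\mu$ is isotopy invariant and equivariant. It therefore defines a cocycle $\mu\in\cC^m(L)$, whose components are $0$-cocycles on the $F(\gamma)$ with $e(\gamma)=m$.

By a \emph{cycle} we mean a finite linear combination $z$ of oriented separating systems in $(M,*)$ with $m$ spheres, whose simplicial boundary involves no separating system. Here we use actual spheres, not isotopy classes. Identify $M$ with the fibre over a point of $X$. Evaluation on a cycle then annihilates the coboundaries in $\cC^m(L)$. So it suffices to find a cycle with $\mu(z)\ne0$.

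\subsection{The cycles}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero} for $n>0$]
Build $M$ from $P_1$ by attaching $g$ handles and the other $P_i$, with $*$ in the piece of $P_1$. This gives $g+n-1$ belt spheres. For the $j$th handle choose arcs $\alpha_j^0,\alpha_j^1$ in the piece of $P_1$ that join its feet and differ by a non-trivial element of $\pi_1P_1$. Choose them to miss $*$ and the arcs of the other handles. Closing $\alpha_j^\epsilon$ up through the handle gives a loop $t_j^\epsilon$. By the normal form for free products, the subgroups $\langle t_j^\epsilon\rangle$ are pairwise non-conjugate.

Let $S_j^\epsilon$ bound a thin neighbourhood of $\alpha_j^\epsilon$ and the two feet. For $\epsilon\in\{0,1\}^g$ let $\Sigma^\epsilon$ consist of the belt spheres followed by $S_1^{\epsilon_1},\dots,S_g^{\epsilon_g}$. This is a separating system with $m$ spheres. Put
\[z=\sum_\epsilon(-1)^{\epsilon_1+\dots+\epsilon_g}\Sigma^\epsilon.\]
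Deleting a belt sphere lowers $\rho$, and the other terms of the boundary cancel in pairs. So $z$ is a cycle.

Delete the spheres of $\Sigma^{(0,\dots,0)}$ one at a time, starting with the belt spheres of the $g$ handles in order. Each deletion lowers $\rho$ by one, so we obtain an $(m-1)$-simplex of $J$. Suppose that some order of deletion in some $\Sigma^\epsilon$ gives the same simplex. Each of its first $g$ steps lowers $b_1$, and so deletes the belt sphere of a handle. The cyclic groups that appear force the same order, and force $\epsilon=0$. After these steps the dual graph is a tree with non-trivial vertex groups. Each further change in $\cV$ then determines the deleted sphere. The simplex therefore has coefficient $\pm1$ in $\mu(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero} for $n=0$]
If $g=1$, take $z$ to be a single non-separating sphere. Now let $g\ge2$. Let $\Omega$ be a compact planar hyperbolic surface with $g+1$ geodesic boundary components. Choose a defining function $f\ge0$ for its boundary, and realise $M$ as
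\[\{(x,y)\in\Omega\times\R^2:|y|^2=f(x)\}.\]
Represent each isotopy class of essential arcs in $\Omega$ by its geodesic orthogonal to the boundary. Its preimage in $M$ is a sphere. Choose $*$ off these countably many spheres. An arc system then gives a sphere system with the same dual graph and vertex groups. This is a separating system exactly when the arcs cut $\Omega$ into discs. Let $\cA$ be the arc complex, and let $\cA_\infty$ be the subcomplex of systems that do not cut $\Omega$ into discs. Every relative cycle of $(\cA,\cA_\infty)$ in degree $m-1=2g-2$ is a cycle in our sense.

We first show that $H_{2g-2}(\cA,\cA_\infty;\Bbbk)\ne0$. The pure mapping class group $\Lambda$ of the $(g+1)$-punctured sphere acts freely on the simplices outside $\cA_\infty$, with finitely many orbits. The quotient of $|\cA|\setminus|\cA_\infty|$ is $\mathcal M_{0,g+1}\times\R^g$ \cite[\S1]{Har}, an orientable manifold of dimension $3g-4$. For any $\Bbbk\Lambda$-module $V$, Poincar\'e duality gives
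\[H^j\Hom_\Lambda(C_*(\cA,\cA_\infty),V)\cong H_{3g-4-j}(\mathcal M_{0,g+1};V).\]
The space $\mathcal M_{0,g+1}$ is an iterated bundle of $g-2$ punctured planes, and $H_{g-2}(\mathcal M_{0,g+1};\Bbbk)\neq0$. So the least $j$ for which the left side is non-zero for some $V$ is $2g-2$. This is then also the least degree in which $H_*(\cA,\cA_\infty;\Bbbk)$ is non-zero. Let $z$ represent a non-zero class in this degree.

Let $\mathcal Q$ be the set of the $\cV(\alpha)$ for non-empty arc systems $\alpha$. Order it by declaring $\cV\le\cV'$ if every group in $\cV$ is conjugate into a group in $\cV'$. Then $\cV$ reverses order, and $\cA_\infty$ is the preimage of $\mathcal Q\setminus\{\emptyset\}$. The systems $\beta$ with $\cV(\beta)\ge\cV(\alpha)$ form the subcomplex of arcs that miss the convex cores of the groups in $\cV(\alpha)$. Hatcher's surgery flow \cite{Hat91} towards an arc of $\alpha$ preserves this subcomplex and retracts it onto the star of that arc. So the subcomplex is contractible. By Quillen's fibre lemma,
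\[\cV\colon(\cA,\cA_\infty)\longrightarrow(|\mathcal Q|,|\mathcal Q\setminus\{\emptyset\}|)\]
is an equivalence of pairs. The image of $z$ is therefore a non-zero chain. That chain is $\mu(z)$.
\end{proof}

\section{Marked points and factors with boundary}\label{sec:general}

We now deduce the general case. Marked points are added using \eqref{eq:point}. Factors with boundary are handled by filtering by their valence.

\subsection{Closed manifolds with marked points}
Let $N$ be closed and let $A\subset N$ be a finite set with a preferred element $*$. Pull $o$ back along $\cH(N,A)\to\cH(N,*)$, taking it to be trivial if $N=S^3$. Call a local system on $\cH(N,A)$ \emph{algebraic} if it has the form $L\otimes o$, where the monodromy of $L$ depends only on the action on the fundamental groupoid $\Pi(N,A)$.

\begin{prop}\label{prop:closed}
Let $k=|A|\ge1$, with $k\ge2$ if $N=S^3$. Then $\hd\cH(N,A)=\lambda(N,k)$. Over every field there is an algebraic local system with non-zero homology in this degree.
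\end{prop}

\begin{proof}
If $N=S^3$, the space is $\SO(3)^{k-1}\times\Conf_{k-1}(\R^3)$. It has $\hd=5k-7$, and constant coefficients suffice.

Let $N\not\cong S^3$ and $k=1$. The upper bound follows from Propositions~\ref{prop:duality} and~\ref{prop:vanishing} together with Lemma~\ref{lem:hd}(2). Propositions~\ref{prop:duality} and~\ref{prop:nonzero} give a non-zero class on the level cover. Pushing its coefficient system forward gives an algebraic one.

Now add a point $p$ to $A$. The fibre of \eqref{eq:point} has $\hd\le5$, which gives the upper bound. Let $L'$ be the local system with basis the homotopy classes of paths in $N$ from $*$ to $p$. The fifth homology of the fibre with coefficients in $L'$ is $H_5(\Fr(\widetilde N\setminus\widetilde A);\Bbbk)$, where $\widetilde N$ is the universal cover based at $*$. The frames over a small sphere around the base point give a class invariant under monodromy. This class is non-zero because $\widetilde A$ has at least two points. Tensor $L'$ with the system already found on $\cH(N,A)$. The result is algebraic, and it has non-zero homology in degree $\lambda(N,k)+5$ by Lemma~\ref{lem:hd}(2) and~(3).
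\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:main}
Suppose that $n+k\ge1$ and $g+n+k\ge2$. Then $\cH(M,A)$ is equivalent to a finite complex of dimension $\lambda(M,k)$, and to no complex of smaller dimension. Over every field it has non-zero homology in degree $\lambda(M,k)$ for suitable local coefficients.
\end{thm}

\begin{proof}
Write $\lambda=\lambda(M,k)$, and note that $\lambda\ge3$. By Lemma~\ref{lem:hd}(1) it suffices to show that $\hd\le\lambda$ and that $\hd_\Bbbk\ge\lambda$ for every field. If $M$ is closed and $k\ge1$, this is Proposition~\ref{prop:closed}. If $M$ is closed and $k=0$, it follows from the case $k=1$ by Lemma~\ref{lem:hd}(3), since $\Fr(M)$ is equivalent to a closed $6$-manifold.

Now suppose that the factors with boundary are $P_1,\dots,P_s$, where $s\ge1$. Call their pieces and vertices \emph{bounded}. Write $M=P_1\sharp\cdots\sharp P_s\sharp N$.

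\emph{The filtration.} For a separating system $\Sigma$, let $t(\Sigma)\ge s$ be the sum of the valences of the bounded vertices. Adding a sphere in a bounded piece lowers $t$, and adding one elsewhere preserves it. Let $X$ be the level cover of $\cH(M,A)$, replaced by the equivalent bundle with fibre $|\Sep(M,A)|$. Let $X_t\subseteq X$ be the part given by systems with $t(\Sigma)\le t$.

A chain of systems in $X_t$ but not in $X_{t-1}$ has a least element $\Sigma$ with $t(\Sigma)=t$. Let $\Upsilon\subseteq\Sigma$ consist of the spheres adjacent to bounded pieces. Besides those pieces, $\Upsilon$ has pieces that cap off to closed manifolds with marked points $(N_j,A_j)$. The poset of separating systems containing $\Upsilon$ is
\[\mathcal B\times\prod_j\Sep(N_j,A_j),\]
where $\mathcal B$ is the poset of systems inside the bounded pieces. Those with smaller $t$ are the ones whose first coordinate is not the empty system. So $X_t$ is obtained from $X_{t-1}$ by attaching the realisations of these posets along these subposets, in a bundle over the space of all $\Upsilon$. The factors $|\Sep(N_j,A_j)|$ are contractible by Proposition~\ref{prop:sep}.

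To treat all cases alike, insert a bivalent vertex on each edge of the dual graph of $\Upsilon$ with both ends bounded, and on each leg at a bounded vertex. Count it as a further $(N_j,A_j)$ with $N_j=S^3$ and $|A_j|=2$, so that $\cH(N_j,A_j)\simeq\SO(3)$. Parallelise the $P_i$, and let $t_i$ be the valence at $P_i$. By Lemmas~\ref{lem:cut}, \ref{lem:level} and~\ref{lem:balls}, the homology of $(X_t,X_{t-1})$ with any coefficients is that of a disjoint union of finite covers of pairs
\begin{equation}\label{eq:stratum}
 \prod_{i=1}^s\big(\Conf_{t_i}[\mathring P_i],\partial\big)\times\prod_{j=1}^q\cH(N_j,A_j).
\end{equation}

\emph{The upper bound.} By excision the $i$th pair in \eqref{eq:stratum} has the homology of $\mathring P_i^{\,t_i}$ relative to the fat diagonal. This pair is a homotopy invariant of $P_i$, so it has $\hd\le d_it_i\le d_i+2(t_i-1)$.

The subdivided dual graph has $s+q$ vertices and $t$ edges, so its rank is $\beta=t-s-q+1\ge0$. The $N_j$ contain $g-\beta$ summands $S^1\times S^2$ and $n_3$ irreducible summands in total, and $\sum_j|A_j|=t+k$. Let $q_0$ be the number of $j$ with $N_j=S^3$. By Proposition~\ref{prop:closed}, the pair \eqref{eq:stratum} has $\hd$ at most
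\[
 \sum_{i=1}^sd_i+2(t-s)+8(g-\beta-q)+9n_3+5(t+k)+q_0=\lambda-\varepsilon+1-\beta-(q-q_0).
\]
Here $\varepsilon\ge0$. If $\beta=0$ and $q=q_0$, then $g=n_3=0$ and so $\varepsilon=1$. The right side is therefore always at most $\lambda$. Hence $\hd X\le\lambda$ and $\hd(X,X_s)\le\lambda$. Lemma~\ref{lem:hd}(2) gives $\hd\cH(M,A)\le\lambda$.

\emph{The lower bound.} For $t=s$ every bounded vertex is univalent. So $X_s$ is the pullback to the level cover of the bundle of such systems $\Upsilon$,
\[Z\simeq P_1\times\dots\times P_s\times\cH(N,A')\longrightarrow\cH(M,A),\]
where $A'=A\sqcup\{1,\dots,s\}$. Take $1$ as the preferred element of $A'$.

Each $P_i$ has a local system $L_i$ over $\Bbbk$ with $H_{d_i}(P_i;L_i)\ne0$. For a handlebody take constant coefficients. Otherwise choose a boundary component, and lift it to the cover defined by the image of its fundamental group. If the lift were null-homologous, it would be the whole boundary of a compact cover, and the cover would be trivial. Then $\partial P_i$ would be connected and $\pi_1$-surjective, which for an irreducible manifold forces a handlebody. So this cover supplies $L_i$.

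Let $L$ be the external product of the $L_i$ with the algebraic system of Proposition~\ref{prop:closed}. Since $\lambda=\sum_{i\le s}d_i+\lambda(N,k+s)$, we have $H_\lambda(Z;L)\ne0$ and $\hd Z=\lambda$. If $N=S^3$ and $|A'|=2$, then $Z\simeq\cH(M,A)$ and we are done. In the other cases we claim that $L$ has trivial monodromy along the fibres of $Z\to\cH(M,A)$.

First consider the factor $o$, for $N\not\cong S^3$. Define a functor $\Gr_{g,n}(A)\to\Gr_{g,n_3}(*)$ as follows. Attach a leg at the vertex of $P_1$, delete the legs in $A$, and declare the bounded vertices spherical. Then repeatedly prune univalent spherical vertices and smooth bivalent ones. By Remark~\ref{rem:forget}, pulling $o$ back along this functor gives a system on $\cH(M,A)$ that restricts to $o$ on $Z$. So $o$ is trivial on the fibres.

Next take a loop of systems $\Upsilon$ in a fixed marked $M$. Extend it to an isotopy $\varphi_\tau$ fixing $A$, and lift this to the universal cover, starting at the identity. Then $\widetilde\varphi_1$ commutes with the deck transformations, fixes $\widetilde A$, and acts on the tree dual to the lifts of $\Upsilon$. It fixes each bounded vertex, since such a vertex is determined by its non-trivial stabiliser. Every other vertex is adjacent to two bounded ones or contains a point of $\widetilde A$, and so is fixed too. Thus $\widetilde\varphi_1$ preserves every lifted sphere. It follows that $\varphi_1$ acts trivially on $\Pi(N,A')$. It also follows, by lifting the marking to universal covers, that the loop traced in each $P_i$ lifts to a closed loop and is null-homotopic. This proves the claim.

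By the claim, $L$ is a module over the image of $\pi_1Z$ in $\pi_1\cH(M,A)$. It therefore embeds in the restriction of the induced system $\widehat L$ on $\cH(M,A)$. Lemma~\ref{lem:hd}(2) gives $H_\lambda(Z;\widehat L)\ne0$, and then $H_\lambda(X_s;\widehat L)\ne0$. Since $\hd(X,X_s)\le\lambda$, this group injects into $H_\lambda(X;\widehat L)$. Hence $\hd_\Bbbk\cH(M,A)\ge\hd_\Bbbk X\ge\lambda$.
\end{proof}

\section{The dimension of moduli spaces}\label{sec:applications}

Finally we combine Theorem~\ref{thm:main} with the following known facts about an irreducible manifold $P$. If $\partial P\ne\emptyset$, then $\BDiff_\partial(P)$ is equivalent to a finite aspherical complex \cite{HatM}. If $P$ is closed and Haken, then the identity component of $\Diff(P)$ is equivalent to a torus by work of Hatcher and Ivanov, and $\pi_0\Diff(P)$ virtually has a finite classifying space \cite{McC}. If $P$ is closed and not Haken, then $\Diff(P)$ is equivalent to a compact group of isometries, by the solution of the generalised Smale conjecture. See \cite[\S1.3 and \S4]{BBS24} for full references. In particular the identity component of $\Diff^+_\partial(P_M)$ has the homotopy type of a compact Lie group, of some dimension $\kappa$.

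\begin{thm}\label{thm:bdiff}
Let $M^\circ$ be the complement of $k$ open discs in $M$. If $\partial M^\circ\neq\emptyset$ and $g+n+k\ge2$, then $\BDiff_\partial(M^\circ)$ has cohomological dimension
\[\lambda(M,k)+\vcd\pi_0\Diff_\partial^+(P_M)-\kappa.\]
\end{thm}

\begin{proof}
By \cite[Corollary 4.29]{BBS26}, fixing $\partial M$ does not change the fibre of the splitting map. Passing to bundles of framed configurations gives a fibre sequence
\[\cH(M,A)\longrightarrow\BDiff_\partial(M^\circ)\longrightarrow\BDiff^+_\partial(P_M).\]
The total space is homotopy finite by \cite{BBS24}. Choose a subgroup $\Lambda\le\pi_0\Diff_\partial^+(P_M)$ of finite index with a finite classifying space, and let $c$ be its cohomological dimension. Let $E$ be the corresponding finite cover of the total space, and let $Y$ be the fibre of $E\to B\Lambda$. By Lemma~\ref{lem:hd} it suffices to compute $\hd E$.

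The space $Y$ is a cover of $E$, so $\hd Y$ is finite. It fibres over the classifying space of the identity component of $\Diff^+_\partial(P_M)$, with fibre $\cH(M,A)$. So it is connected and of finite type, and the fibre of $\cH(M,A)\to Y$ is equivalent to a closed $\kappa$-manifold. Theorem~\ref{thm:main} and Lemma~\ref{lem:hd}(3) give
\[\hd Y=\hd_\Bbbk Y=y:=\lambda(M,k)-\kappa\]
for every field $\Bbbk$. In particular $\hd E\le y+c$.

The $\Z\Lambda$-module $H^c(\Lambda;\Z\Lambda)$ is non-zero and finitely generated. It therefore has a simple quotient, which is a vector space over some prime field $\Bbbk$. Choose a system $L$ on $Y$ over $\Bbbk$ with $U=H_y(Y;L)\ne0$, and let $\widehat L$ be the coinduced system on $E$. Since $Y$ is of finite type, its homology commutes with products of coefficients. So $H_y(Y;\widehat L)$ is the $\Lambda$-module coinduced from $U$ on the trivial group. Then
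\[H_{y+c}(E;\widehat L)\cong H_c(\Lambda;H_y(Y;\widehat L))\cong\Hom_\Z(H^c(\Lambda;\Z\Lambda),U)\ne0.\qedhere\]
\end{proof}

When this number is at least $3$, it is also the least dimension of a finite model, by Lemma~\ref{lem:hd}(1).

\begin{ex}
If $M=(S^1\times S^2)^{\sharp g}$ and $g,k\ge1$, then $\BDiff_\partial(M^\circ)$ has dimension $8(g-1)+5k$. The exterior of the unlink with $n\ge2$ components is a connected sum of $n$ solid tori, and $\Diff_\partial(S^1\times D^2)$ is contractible. Its moduli space with fixed boundary therefore has dimension $6n-7$.
\end{ex}

We can also give the optimal form of \cite[Example 5.7]{BBS26}.

\begin{cor}
Suppose that $P_1,\dots,P_n$ are closed and hyperbolic, with $n\ge1$ and $g+n\ge2$. Then $\BDiff^+(M)$ has a finite cover equivalent to a finite complex of dimension $8g+9(n-1)$, and it has no finite cover of smaller dimension.
\end{cor}

\begin{proof}
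By Gabai's theorem \cite{Gab}, $\Diff^+(P_M)$ is equivalent to a finite group. So $\cH_g(P_1,\dots,P_n)$ is a finite cover of $\BDiff^+(M)$, and Theorem~\ref{thm:main} gives its dimension. Any other finite cover has a finite cover in common with it, and Lemma~\ref{lem:hd}(2) gives the second claim.
\end{proof}

\begin{thebibliography}{BBS26}

\bibitem[BBS24]{BBS24} R.~Boyd, C.~Bregman and J.~Steinebrunner, \emph{Moduli spaces of $3$-manifolds with boundary are finite}, arXiv:2404.12748.

\bibitem[BBS26]{BBS26} R.~Boyd, C.~Bregman and J.~Steinebrunner, \emph{The prime decomposition fibre sequence for moduli spaces of reducible $3$-manifolds}, arXiv:2604.02099.

\bibitem[BG18]{BG} B.~Br\"uck and R.~Gupta, \emph{Homotopy type of the complex of free factors of a free group}, arXiv:1810.09380.

\bibitem[CR79]{CR} E.~C\'esar de S\'a and C.~Rourke, \emph{The homotopy type of homeomorphisms of $3$-manifolds}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979).

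\bibitem[Gab01]{Gab} D.~Gabai, \emph{The Smale conjecture for hyperbolic $3$-manifolds}, J. Differential Geom. \textbf{58} (2001).

\bibitem[HaM14]{HaMo} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes I: Hyperbolicity}, arXiv:1407.3508.

\bibitem[Har86]{Har} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem[Hat81]{Hat81} A.~Hatcher, \emph{On the diffeomorphism group of $S^1\times S^2$}, Proc. Amer. Math. Soc. \textbf{83} (1981).

\bibitem[Hat83]{Hat83} A.~Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq\mathrm O(4)$}, Ann. of Math. \textbf{117} (1983).

\bibitem[Hat91]{Hat91} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991).

\bibitem[HM97]{HatM} A.~Hatcher and D.~McCullough, \emph{Finiteness of classifying spaces of relative diffeomorphism groups of $3$-manifolds}, Geom. Topol. \textbf{1} (1997).

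\bibitem[HV98]{HV} A.~Hatcher and K.~Vogtmann, \emph{Cerf theory for graphs}, J. London Math. Soc. \textbf{58} (1998).

\bibitem[HL84]{HL} H.~Hendriks and F.~Laudenbach, \emph{Diff\'eomorphismes des sommes connexes en dimension trois}, Topology \textbf{23} (1984).

\bibitem[HM87]{HM} H.~Hendriks and D.~McCullough, \emph{On the diffeomorphism group of a reducible $3$-manifold}, Topology Appl. \textbf{26} (1987).

\bibitem[LV07]{LV} A.~Lazarev and A.~A.~Voronov, \emph{Graph homology: Koszul and Verdier duality}, arXiv:math/0702313.

\bibitem[MV03]{MV} M.~Markl and A.~A.~Voronov, \emph{PROPped up graph cohomology}, arXiv:math/0307081.

\bibitem[McC91]{McC} D.~McCullough, \emph{Virtually geometrically finite mapping class groups of $3$-manifolds}, J. Differential Geom. \textbf{33} (1991).

\bibitem[Nar21]{Nar} S.~Nariman, \emph{On the finiteness of the classifying space of diffeomorphisms of reducible three manifolds}, arXiv:2104.12338.

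\bibitem[PW24]{PW} D.~Petersen and R.~D.~Wade, \emph{The handlebody group is a virtual duality group}, arXiv:2405.15515.

\bibitem[Sin04]{Sin} D.~Sinha, \emph{Manifold-theoretic compactifications of configuration spaces}, Selecta Math. \textbf{10} (2004).

\bibitem[Wal65]{Wall} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965).

\bibitem[Wil15]{Wil} T.~Willwacher, \emph{The oriented graph complexes}, Comm. Math. Phys. \textbf{334} (2015).

\end{thebibliography}

\end{document}
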